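\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Amalgams of nilpotent groups of class two: a short proof%
\thanks{MSC: Primary 20E06, 20F18; Secondary 20E10, 08B25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of A.~Magidin's criteria for an
amalgam to be weakly or strongly embeddable in a variety of nilpotent
groups of class at most two, and so also of B.~Maier's criteria for the
full variety $\mathcal N_2$. Both criteria, and the description of
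dominions, are read off from one explicit group by means of an
elementary lemma on abelian groups.
\end{abstract}

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main result of
A.~Magidin's paper \cite{magidin}, which decides when an amalgam is
weakly or strongly embeddable in a given subvariety of $\mathcal N_2$,
the variety of nilpotent groups of class at most two. For $\mathcal N_2$
itself the criteria are due to B.~Maier \cite{maierone,maiertwo}. We
prove them for all subvarieties at once, with no restriction on the
groups.

Our notation is that of \cite{magidin}. A group $G$ has identity $e$,
center $Z(G)$ and derived subgroup $G'$, and $[x,y]=x^{-1}y^{-1}xy$. The
$n$-th powers in $G$ generate the subgroup $G^n$; in particular
$G^0=\{e\}$. Every positive integer counts as a divisor of $0$. Tensor
products are over $\mathbb Z$, and their factors are written additively.

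An \emph{amalgam} $(A,B;D)$ in a class $\mathcal C$ is a pair of
$\mathcal C$-groups $A$ and $B$ with a common subgroup $D$. It is
\emph{weakly embeddable} in $\mathcal C$ if some $M\in\mathcal C$
receives injective morphisms $\lambda\colon A\to M$ and
$\mu\colon B\to M$ that agree on $D$. It is \emph{strongly embeddable}
if these can be chosen with $\lambda(A)\cap\mu(B)=\lambda(D)$.

For integers $m,n\ge0$ with $n\mid m/\gcd(2,m)$, let $(m,n)$ be the
variety with laws
\[ x^m=[x,y]^n=[[x,y],z]=e. \]
These are all the subvarieties of $\mathcal N_2=(0,0)$
\cite{jonsson,remeslennikov}. We need three immediate consequences of
the definition: $n$ divides both $m$ and $\binom m2$; in a group
$G\in(m,n)$ the commutator is multiplicative in each variable; and hence
$G^nG'\subseteq Z(G)$.

The first criterion for strong embeddability in $\mathcal N_2$ was
J.~Wiegold's \cite{wiegold}. As summarized in
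\cite[Section~4]{closures}, it asks for the existence of suitable maps
on tensor products, so the idea of using tensor products in this problem
goes back to him. Maier found conditions on elements of $A$ and $B$, and
Magidin adapted Maier's method to $(m,n)$. The proof in \cite{magidin}
has several stages. After a compactness argument, the amalgam is
enlarged by central products, one of them with a specially built
auxiliary group, until $A^nA'=D^nD'=B^nB'$. That case is settled by
adjoining generators to $B$, collecting commutators over several pages,
and applying an extension lemma of Maier. This gives the strong
criterion, and the weak one is deduced from it with Zorn's Lemma. We
know of no other proof for general $(m,n)$. The recent simplification in
\cite{dmrs} concerns a different statement, the amalgamation of filtered
Lie algebras over a field.

The proof below has none of these stages. We leave the amalgam
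unchanged, write down its amalgamated coproduct, and determine which
elements of $A$ and $B$ become equal there. Apart from the definitions,
we use only the right exactness of the tensor product and the elementary
divisor theorem. The following known example (see
\cite[Section~3]{nildoms}) shows what kind of identification to expect.

\begin{example}
Let $A$ and $B$ be copies of the free $\mathcal N_2$-group on $x$ and
$y$, and let $D=\langle x^q,y^q\rangle$ with $q>1$. If morphisms
$\lambda$ and $\mu$ into an $\mathcal N_2$-group agree on $D$, then
\[ \lambda([x,y^q])=[\lambda(x),\mu(y)]^q=\mu([x^q,y]). \]
So the two copies of $[x,y]^q$ are identified, although $[x,y]^q\notin D$.
\end{example}

The identification comes from moving an exponent across a commutator
bracket. The point of the proof is that, once an obviously necessary
centrality condition holds, such moves account for everything that is
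identified beyond $D$. This turns out to be a statement about abelian
groups alone, Lemma~\ref{tensor}.

Section~1 contains that lemma and the construction of the coproduct. The
two criteria are proved in Section~2. In Section~3 we note that
Magidin's description of dominions follows at once. We do not revisit
his results on amalgamation bases.

\section{Preliminary results}

\subsection*{Coproducts}

Let $A,B\in(m,n)$, and put
\[ X=A/A^nA',\qquad Y=B/B^nB',\qquad T=X\otimes Y. \]
These abelian groups are annihilated by $n$. In an expression
$\bar a\otimes\bar b$, the bar on the left denotes the class in $X$, and
the bar on the right the class in $Y$.

The group $P$ below is the coproduct of $A$ and $B$ in $(m,n)$. Its
structure is due to T.~MacHenry \cite{machenry} for $\mathcal N_2$ and
to Magidin \cite[Section~1]{magidin} in general; for $\mathcal N_2$, a
construction by triples appears in \cite{jp}. We do not need its
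universal property, and we verify what we do need.

\begin{lemma}\label{coproduct}
The set $P=A\times B\times T$, with the product
\[ (a_1,b_1,t_1)(a_2,b_2,t_2)
   =(a_1a_2,\ b_1b_2,\ t_1+t_2-\bar a_2\otimes\bar b_1), \]
is a group in $(m,n)$. The direct product $A'\times B'\times T$ is a
central subgroup of $P$, the maps $i_A(a)=(a,e,0)$ and $i_B(b)=(e,b,0)$
are morphisms, and
\begin{equation}\label{commutator}
\bigl[(a_1,b_1,t_1),(a_2,b_2,t_2)\bigr]
=\bigl([a_1,a_2],\ [b_1,b_2],\
\bar a_1\otimes\bar b_2-\bar a_2\otimes\bar b_1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both bracketings of a product of three elements have last coordinate
$\sum_i t_i-\sum_{i<j}\bar a_j\otimes\bar b_i$. The identity is
$(e,e,0)$, and $(a,b,t)$ has inverse
$(a^{-1},b^{-1},-t-\bar a\otimes\bar b)$. So $P$ is a group, and $i_A$,
$i_B$ are plainly morphisms. Multiplication on either side by an element
of $A'\times B'\times T$ is coordinatewise, so these elements are
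central. Comparing the products of two elements in the two orders now
gives \eqref{commutator}. Thus commutators are central and have trivial
$n$-th powers. Finally,
\[ (a,b,t)^m=\Bigl(a^m,\ b^m,\ mt-\tbinom m2\,\bar a\otimes\bar b\Bigr)
   =(e,e,0), \]
because $n$ divides $m$ and $\binom m2$.
\end{proof}

\subsection*{Tensor products}

Let $U\le X$ and $V\le Y$ be subgroups. For $\sigma\in X\otimes V$ and
$\tau\in U\otimes Y$, we write $\hat\sigma$ and $\hat\tau$ for their
images in $X\otimes Y$. The maps $\sigma\mapsto\hat\sigma$ and
$\tau\mapsto\hat\tau$ need not be injective.

\begin{lemma}\label{tensor}
Let $U\le X$ and $V\le Y$ be abelian groups with $nX=0$, and let
$\sigma\in X\otimes V$ and $\tau\in U\otimes Y$. Then
$\hat\sigma=\hat\tau$ if and only if there are finitely many positive
divisors $q_i$ of $n$, and elements $x_i\in X$, $y_i\in Y$ with
$q_ix_i\in U$ and $q_iy_i\in V$, such that
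\[ \sigma=\sum_i x_i\otimes(q_iy_i)\ \text{ in }X\otimes V,\qquad
   \tau=\sum_i(q_ix_i)\otimes y_i\ \text{ in }U\otimes Y. \]
\end{lemma}

\begin{proof}
The ``if'' part is clear. Suppose that $\hat\sigma=\hat\tau$. Only
finitely many elements of $X$ are needed to write $\sigma$ and $\tau$ as
sums of pure tensors and to derive $\hat\sigma=\hat\tau$ from the
defining relations of $X\otimes Y$. Replacing $X$ by the subgroup $X_0$
that they generate, and $U$ by $U\cap X_0$, we may assume that there is
a surjection $\pi\colon F\to X$ with $F$ free abelian of finite rank.

Let $L=\pi^{-1}(U)$. By the elementary divisor theorem, there are a
basis $w_1,\dots,w_r$ of $F$ and integers $q_i\ge0$ such that the
elements $q_iw_i$ generate $L$. Each $q_i$ divides $n$, since
$nw_i\in\ker\pi\subseteq L$.

Lift $\sigma$ to $\sigma_1\in F\otimes V$ and $\tau$ to
$\tau_1\in L\otimes Y$. By right exactness, the images of $\sigma_1$ and
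$\tau_1$ in $F\otimes Y$ differ by the image of an element of
$(\ker\pi)\otimes Y$. As $\ker\pi\subseteq L$, this element can be
absorbed into $\tau_1$, which remains a lift of $\tau$. So we may assume
that the two images are equal. Write
\[ \sigma_1=\sum_i w_i\otimes v_i,\qquad
   \tau_1=\sum_i(q_iw_i)\otimes y_i\qquad(v_i\in V,\ y_i\in Y). \]
Comparing coordinates in $F\otimes Y\cong Y^r$ gives $v_i=q_iy_i$. Now
put $x_i=\pi(w_i)$, and omit the terms with $q_i=0$, which vanish in
both sums.
\end{proof}

\begin{remark}
The triples $(x,q,y)$ with $qx\in U$ and $qy\in V$ represent the
Eilenberg--Mac\,Lane generators of $\mathrm{Tor}(X/U,Y/V)$; see
\cite[Chapter~V]{maclane}. Lemma~\ref{tensor} is an elementary
counterpart of that classical description and was suggested by it. What
we contribute is its application to amalgams.
\end{remark}

\section{Weak and strong amalgamation}

Throughout this section, $(A,B;D)$ is an amalgam in $(m,n)$. Both
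criteria include the condition
\begin{equation}\tag{Z}\label{central}
D\cap A^nA'\subseteq Z(B)\qquad\text{and}\qquad
D\cap B^nB'\subseteq Z(A).
\end{equation}
Their remaining conditions concern the following pairs.

\begin{definition}
A \emph{linked pair} is an element of $A'\times B'$ of the form
\[ \bigl([a,b^qb'],\ [a^qa',b]\bigr), \]
where $q$ is a positive divisor of $n$, and $a\in A$, $a'\in A^nA'$,
$b\in B$, $b'\in B^nB'$ satisfy $a^qa'\in D$ and $b^qb'\in D$. The first
commutator is computed in $A$ and the second in $B$. Let $W$ be the set
of finite products of linked pairs. Note that $(e,e)$ is a linked pair.
\end{definition}

Necessity in both criteria comes from the next lemma, whose computation
is the one used in \cite{magidin}.

\begin{lemma}\label{necessity}
Let $K\in(m,n)$, and let $\lambda\colon A\to K$ and $\mu\colon B\to K$
be morphisms that agree on $D$. Then $\lambda(u)=\mu(v)$ for all
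$(u,v)\in W$. If $\lambda$ and $\mu$ are injective, then \eqref{central}
holds.
\end{lemma}

\begin{proof}
The images of $A^nA'$ and $B^nB'$ lie in $K^nK'\subseteq Z(K)$. So for a
linked pair,
\[ \lambda([a,b^qb'])=[\lambda(a),\mu(b^qb')]=[\lambda(a),\mu(b)]^q
   =[\lambda(a^qa'),\mu(b)]=\mu([a^qa',b]), \]
and the first claim follows on taking products. If $d\in D\cap A^nA'$,
then $\mu(d)=\lambda(d)$ is central in $K$, so $d\in Z(B)$ when $\mu$ is
injective. The other half of \eqref{central} is symmetric.
\end{proof}

Sufficiency comes from a group in which nothing more is identified.

\begin{proposition}\label{key}
Assume \eqref{central}. There are a group $M\in(m,n)$ and morphisms
$\lambda\colon A\to M$ and $\mu\colon B\to M$ such that, for $a\in A$
and $b\in B$,
\[ \lambda(a)=\mu(b)\iff
   a=du\ \text{ and }\ b=dv\quad
   \text{for some $d\in D$ and $(u,v)\in W$}. \]
In particular, $\lambda$ and $\mu$ agree on $D$.
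\end{proposition}

\begin{proof}
Let $X$, $Y$, $T$ and $P$ be as in Lemma~\ref{coproduct}, and let
$U\le X$ and $V\le Y$ be the images of $D$. For $a\in A$ and $d\in D$,
the commutator $[a,d]$ is trivial when $a\in A^nA'$, and by
\eqref{central} also when $d\in B^nB'$. The same holds with $A$ and $B$
exchanged. So there are morphisms
\[ \alpha\colon X\otimes V\to A',\quad\bar a\otimes\bar d\mapsto[a,d];
   \qquad
   \beta\colon U\otimes Y\to B',\quad\bar d\otimes\bar b\mapsto[d,b]. \]
The set
\[ C=\Bigl\{\bigl(\alpha(\sigma)^{-1},\ \beta(\tau),\
   \hat\sigma-\hat\tau\bigr)\Bigm|
   \sigma\in X\otimes V,\ \tau\in U\otimes Y\Bigr\} \]
is the image of a morphism from $(X\otimes V)\oplus(U\otimes Y)$ to
$A'\times B'\times T$, so it is a central subgroup of $P$.

For $d\in D$, put $\delta(d)=i_A(d)^{-1}i_B(d)=(d^{-1},d,0)$. By
\eqref{commutator},
\[ \bigl[(a,b,t),\delta(d)\bigr]
   =\bigl([a,d]^{-1},\ [d,b]^{-1},\
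   \bar a\otimes\bar d+\bar d\otimes\bar b\bigr), \]
which is the element of $C$ with $\sigma=\bar a\otimes\bar d$ and
$\tau=-\bar d\otimes\bar b$. Thus each $\delta(d)$ is central modulo
$C$, and therefore
\[ \delta(d_1d_2)=i_A(d_2)^{-1}\,\delta(d_1)\,i_B(d_2)
   \equiv\delta(d_1)\delta(d_2)\pmod C. \]
So $\delta$ induces a morphism $D\to Z(P/C)$. It follows that
\[ N=\delta(D)C=\Bigl\{\bigl((d\alpha(\sigma))^{-1},\ d\beta(\tau),\
   \hat\sigma-\hat\tau\bigr)\Bigm|
   d\in D,\ \sigma\in X\otimes V,\ \tau\in U\otimes Y\Bigr\} \]
is a normal subgroup of $P$.

Let $M=P/N\in(m,n)$, and let $\lambda$ and $\mu$ be induced by $i_A$ and
$i_B$. Then $\lambda(a)=\mu(b)$ if and only if $(a^{-1},b,0)\in N$, that
is, if and only if
\[ a=d\alpha(\sigma),\qquad b=d\beta(\tau),\qquad\hat\sigma=\hat\tau \]
for some $d$, $\sigma$ and $\tau$.

It remains to see that the pairs $(\alpha(\sigma),\beta(\tau))$ with
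$\hat\sigma=\hat\tau$ are exactly the elements of $W$. By
Lemma~\ref{tensor}, the pairs $(\sigma,\tau)$ with $\hat\sigma=\hat\tau$
are the finite sums of pairs
\[ \bigl(\bar a\otimes(q\bar b),\ (q\bar a)\otimes\bar b\bigr),\qquad
   \text{where } q>0,\ q\mid n,\ q\bar a\in U,\ q\bar b\in V. \]
The last two conditions say that $a^qa'\in D$ and $b^qb'\in D$ for some
$a'\in A^nA'$ and $b'\in B^nB'$. For any such $a'$ and $b'$, the
morphism $\alpha\times\beta$ sends the displayed pair to the linked pair
$([a,b^qb'],[a^qa',b])$, as required.
\end{proof}

The two criteria now follow.

\begin{theorem}[Magidin {\cite[Section~2]{magidin}}; for $\mathcal N_2$,
Maier {\cite[Satz~3]{maiertwo}}]\label{strong}
An amalgam $(A,B;D)$ in $(m,n)$ is strongly embeddable in $(m,n)$
exactly when it satisfies \eqref{central} and the following condition.
\begin{itemize}
\item[\textup{(S)}] If $q$ is a positive divisor of $n$, and $a\in A$,
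$a'\in A^nA'$, $b\in B$, $b'\in B^nB'$ are such that $a^qa'$ and $b^qb'$
lie in $D$, then
\[ [a^qa',b]=[a,b^qb']\in D. \]
\end{itemize}
\end{theorem}

\begin{proof}
Condition (S) says that every linked pair, or equivalently every element
of $W$, has the form $(d,d)$ with $d\in D$.

Let $\lambda,\mu$ be a strong embedding. By Lemma~\ref{necessity},
\eqref{central} holds, and $\lambda(u)=\mu(v)$ for $(u,v)\in W$. This
element lies in $\lambda(A)\cap\mu(B)$, so it equals $\lambda(d)=\mu(d)$
for some $d\in D$. By injectivity, $u=d=v$.

Conversely, assume \eqref{central} and (S), and take $\lambda,\mu$ from
Proposition~\ref{key}. Then $\lambda(a)=\mu(b)$ if and only if
$a=b\in D$. This gives $\lambda(A)\cap\mu(B)=\lambda(D)$, and the cases
$b=e$ and $a=e$ show that $\lambda$ and $\mu$ are injective.
\end{proof}

\begin{theorem}[Magidin {\cite[Section~2]{magidin}}; for $\mathcal N_2$,
Maier {\cite[Hauptsatz]{maierone}}]\label{weak}
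An amalgam $(A,B;D)$ in $(m,n)$ is weakly embeddable in $(m,n)$ exactly
when it satisfies \eqref{central} and the following condition.
\begin{itemize}
\item[\textup{(W)}] Let $k>0$. For $1\le i\le k$, let $q_i$ be a
positive divisor of $n$, and let $a_i\in A$, $a_i'\in A^nA'$,
$b_i\in B$, $b_i'\in B^nB'$ be such that $a_i^{q_i}a_i'$ and
$b_i^{q_i}b_i'$ lie in $D$. Then for all $d\in D$,
\[ \prod_{i=1}^k[a_i,b_i^{q_i}b_i']=d\iff
   \prod_{i=1}^k[a_i^{q_i}a_i',b_i]=d. \]
\end{itemize}
\end{theorem}

\begin{proof}
Condition (W) says that $u=d\iff v=d$ for all $(u,v)\in W$ and $d\in D$.

Let $\lambda,\mu$ be a weak embedding. By Lemma~\ref{necessity},
\eqref{central} holds, and for $(u,v)\in W$ and $d\in D$,
\[ u=d\iff\lambda(u)=\lambda(d)\iff\mu(v)=\mu(d)\iff v=d. \]

Conversely, assume \eqref{central} and (W), and take $\lambda,\mu$ from
Proposition~\ref{key}. If $\lambda(a)=e=\mu(e)$, then $a=du$ and $e=dv$
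with $d\in D$ and $(u,v)\in W$. Thus $v=d^{-1}$, so $u=d^{-1}$ by (W),
and $a=e$. Hence $\lambda$ is injective, and by the same argument so
is~$\mu$.
\end{proof}

\section{Dominions}

Let $H\le G\in(m,n)$. The \emph{dominion} $\mathrm{dom}_G^{(m,n)}(H)$,
in the sense of Isbell \cite{isbell}, consists of the $g\in G$ such that
$\lambda(g)=\mu(g)$ whenever $\lambda$ and $\mu$ are morphisms from $G$
to a group in $(m,n)$ that agree on $H$.

\begin{corollary}[Magidin {\cite[Section~3]{magidin}}; for
$\mathcal N_2$, {\cite[Theorem~3.31]{nildoms}}]
The dominion $\mathrm{dom}_G^{(m,n)}(H)$ is generated by $H$ together
with the elements $[a,b]^q$, where $a,b\in G$, $q$ is a positive divisor
of $n$, and $a^q,b^q\in HG^nG'$.
\end{corollary}

\begin{proof}
The amalgam $(G,G;H)$ satisfies \eqref{central}, and its linked pairs
are the pairs $([a,b]^q,[a,b]^q)$ with $a$, $b$, $q$ as in the
statement. By Lemma~\ref{necessity}, these elements $[a,b]^q$ lie in the
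dominion, which is a subgroup containing $H$. Conversely, an element $g$
of the dominion satisfies $\lambda(g)=\mu(g)$ for the morphisms of
Proposition~\ref{key}. So it is a product of an element of $H$ and
finitely many such elements $[a,b]^q$.
\end{proof}

\end{document}
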